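\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rep}{rep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\parag}[1]{\vspace{2mm}\par\noindent{\bf #1} }

\begin{document}

\title{Local Properties and Large Subsets with Distinct Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H os conjectured that if every four of $n$ points in the plane determine at least five distances, then some $\Omega(n)$ of the points have all their distances distinct. Tao disproved this with a bound of $O(n/\log^{1/4}n)$. We lower the bound to $O(n^{2/3})$, and we decide the question for every local property. Asking that every $k$ points determine at least $\ell$ distances forces such a linear-size subset exactly when $\ell>\binom k2-\lfloor (k-1)/3\rfloor$. Below this threshold the statement fails by a power of $n$. The threshold is the same for arbitrary edge colorings, while on a line the subtracted term doubles.
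\end{abstract}

\section{Introduction}

An edge coloring of $K_n$ has the \emph{$(k,\ell)$-property} if every $k$ vertices span at least $\ell$ colors. A set of points has this property if the coloring of its pairs by distance does. The local properties problem of Erd\H os and Shelah asks how many colors the property forces. Throughout, $k$ and $\ell\le\binom k2$ are fixed, and implicit constants may depend on every parameter except $n$.

Erd\H os and Gy\'arf\'as \cite{EG} showed that $\Omega(n^2)$ colors are forced exactly when $\ell\ge\binom k2-\lfloor k/2\rfloor+2$. Fish, Pohoata, and Sheffer \cite{FPS} proved that $\Omega(n^{2-8/k})$ colors are still needed one step below this threshold, when $k\ge8$ is divisible by four.

Erd\H os also proposed a stronger global conclusion. Call a set of vertices \emph{rainbow} if its edges all have different colors. For points this means that all distances are distinct, and for real numbers it means a Sidon set. Erd\H os \cite[p.~231]{Erd97} conjectured that every planar $n$-point set with the $(4,5)$-property has a rainbow subset of size $\Omega(n)$. This holds for points on a line, as Erd\H os and S\'os observed (see Gy\'arf\'as and Lehel \cite{GL}). In the plane, Tao \cite{Tao} found sets with the $(4,5)$-property and $O(n^2/\sqrt{\log n})$ distances. Their rainbow subsets therefore have size $O(n/\log^{1/4}n)$.

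We determine the pairs $(k,\ell)$ for which the conclusion of Erd\H os holds. Let $F(n,k,\ell)$ be the largest $m$ such that every coloring of $K_n$ with the $(k,\ell)$-property has a rainbow set of size $m$. Define $\Phi(n,k,\ell)$ in the same way for sets of $n$ points in $\R^2$, and $G(n,k,\ell)$ for sets of $n$ real numbers. Then
\[ F(n,k,\ell)\le\Phi(n,k,\ell)\le G(n,k,\ell). \]

\begin{theorem}\label{th:linear}
Let $k\ge4$ and $t=\lfloor(k-1)/3\rfloor$.

(a) If $\ell>\binom k2-t$, then $F(n,k,\ell)=\Omega(n)$. If $\ell\le\binom k2-t$, then $\Phi(n,k,\ell)=O\left(n^{1-1/(4k)}\right)$.

(b) If $\ell>\binom k2-2t$, then $G(n,k,\ell)=\Omega(n)$. If $\ell\le\binom k2-2t$, then $G(n,k,\ell)=O\left(n^{1-1/(2k)}\right)$.
\end{theorem}

Thus a local property forces a linear-size rainbow subset in the plane only if it does so for every coloring. In the case that Erd\H os asked about, we obtain a better exponent.

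\begin{theorem}\label{th:four}
Both $\Phi(n,4,5)$ and $\Phi(n,5,9)$ are at most $(3/2+o(1))\,n^{2/3}$.
\end{theorem}

The exponent in Theorem~\ref{th:linear}(a) has to approach 1 as $k$ grows. The next result finds the order of the loss, both just below the threshold and further from it.

\begin{theorem}\label{th:rate}
Let $r$ be an integer such that $s=3r+4-k$ satisfies $1\le s\le(k-1)/8$, and put $h=\lfloor(r+1-s)/(2s)\rfloor$. For $\ell=\binom k2-r$,
\[ F(n,k,\ell)=\Omega\left(n^{1-\frac1{3h}}\right)\qquad\text{and}\qquad \Phi(n,k,\ell)\le n^{1-\frac{s}{3k+3r}+o(1)}. \]
\end{theorem}

Both exponents are $1-\Theta(s/k)$, with absolute constants. For example, $r=\lfloor(k-1)/3\rfloor$ gives $s\le3$. One step below the threshold, $F$ and $\Phi$ are therefore $n^{1-\Theta(1/k)}$ for large $k$.

For colorings and for real numbers we also locate, asymptotically in $k$, the thresholds for a range of exponents.

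\begin{theorem}\label{th:alpha}
Fix $\alpha$ and $\eps>0$, let $k$ be sufficiently large, and write $\ell=\binom k2-r$.

(a) Let $2/3<\alpha<1$. Then $F(n,k,\ell)$ is $\Omega(n^\alpha)$ if $r\le(1-\eps)\frac{k}{3\alpha}$, and is $o(n^\alpha)$ if $r\ge\frac{k}{3\alpha}$.

(b) Let $5/6<\alpha<1$. Then $G(n,k,\ell)$ is $\Omega(n^\alpha)$ if $r\le(1-\eps)\frac{2k}{3\alpha}$, and is $o(n^\alpha)$ if $r\ge\frac{2k}{3\alpha}$.
\end{theorem}

These results do not improve the bounds on the total number of distances. In particular, we leave open whether the $(4,5)$-property forces a superlinear number of distances in the plane.

\parag{Our approach.}
The planar examples come from placing copies of one collinear set along many generic lines. This identifies the edges of any bipartite graph with points, so that repeated distances correspond exactly to 4-cycles. A complete bipartite graph gives Theorem~\ref{th:four}. A sparse random graph gives the other planar bounds, because its small subgraphs have few 4-cycles while all its large subgraphs contain one. The constructions are in Section~\ref{sec:upper}.

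For the lower bounds, in Section~\ref{sec:lower}, we search for small dense pieces of the hypergraph of color repetitions. Using short cycles for this purpose follows the energy graph argument of \cite{FPS}. Theorem~\ref{th:alpha} uses many paths with common roots, in the manner of Bukh and Conlon \cite{BC} and of Janzer, Sudakov, and Tomon \cite{JST}. Section~\ref{sec:proofs} combines the two sides.

\section{Preliminaries}

We collect two known theorems and some elementary facts about repetitions.

\parag{Sparse random structures.}
The following is a special case of a theorem of Morris and Saxton \cite{MS}. See Kohayakawa, Kreuter, and Steger \cite{KKS} for earlier work in this range.

\begin{theorem}\label{th:MS}
If $p\le N^{-1/3}$, then with probability $1-o(1)$ every $C_4$-free subgraph of the random graph $G(N,p)$ has $O(N^{4/3}\log^2N)$ edges.
\end{theorem}

Its arithmetic counterpart is due to Kohayakawa, Lee, R\"odl, and Samotij \cite{KLRS}.

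\begin{theorem}\label{th:KLRS}
Fix $1/3\le a\le2/3$ and let $m=(1+o(1))N^a$. With probability $1-o(1)$, the largest Sidon subset of a uniformly random $m$-element subset of $\{1,\dots,N\}$ has size $N^{1/3+o(1)}$.
\end{theorem}

\parag{Repetitions and witnesses.}
For a vertex set $S$, let $\rep(S)$ be $\binom{|S|}2$ minus the number of colors spanned by $S$. Adding a vertex never decreases $\rep$. So for $n\ge k$, the $(k,\binom k2-r)$-property says that $\rep(S)\le r$ whenever $|S|\le k$.

A \emph{witness} is the union of two distinct edges of the same color. It is a \emph{3-witness} or a \emph{4-witness} according to its size. A set is rainbow exactly when it contains no witness. On the line, a 3-witness is a three-term arithmetic progression, and a 4-witness consists of four distinct numbers with $w+z=x+y$.

\begin{lemma}\label{le:add}
If $B$ is a witness and $B\not\subset S$, then $\rep(S\cup B)\ge\rep(S)+1$. If $B$ is a 4-witness on the line, then $\rep(S\cup B)\ge\rep(S)+2$.
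\end{lemma}
\begin{proof}
Choose $w\in B\setminus S$ and add it after all the other vertices of $B$. At least one of the two edges defining $B$ contains $w$. Hence the last step adds fewer colors than edges, and $\rep$ increases. On the line, write $B=\{w,x,y,z\}$ with $w+z=x+y$. Both new edges $wx$ and $wy$ have colors that are already present, namely those of $yz$ and $xz$.
\end{proof}

We often apply this lemma greedily. A set of at most $k$ vertices contains at most $2^k$ witnesses, so any larger family of witnesses has a member to which the lemma applies.

\begin{lemma}\label{le:delete}
Let $\gamma\ge0$. A coloring of $K_n$ with $O(n)$ 3-witnesses and $O(n^{1+\gamma})$ 4-witnesses has a rainbow set of size $\Omega(n^{1-\gamma/3})$.
\end{lemma}
\begin{proof}
Keep each vertex independently with probability $q=cn^{-\gamma/3}$, and then delete a vertex from every surviving witness. The expected number of remaining vertices is at least $qn-O(q^3n)-O(q^4n^{1+\gamma})$. This is at least $qn/2$ for a sufficiently small constant $c>0$.
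\end{proof}

\section{Constructions with no large rainbow subsets}\label{sec:upper}

We begin with the correspondence between bipartite graphs and planar sets.

\begin{lemma}\label{le:embed}
The edges of any finite bipartite graph $\Gamma$ can be identified with distinct points of $\R^2$ so that the following holds for every $S\subset E(\Gamma)$. The value $\rep(S)$ is at most the number of 4-cycles in $S$, and $S$ is rainbow if and only if it contains no 4-cycle.
\end{lemma}
\begin{proof}
Let $I$ and $J$ be the sides of $\Gamma$, and view the plane as $\mathbb C$. Take parameters $w_a\in\mathbb C$ and $\theta_a\in\R$ for $a\in I$, and $x_b\in\R$ for $b\in J$. Put $u_a=e^{i\theta_a}$ and send the edge $(a,b)$ to $w_a+u_ax_b$. The squared distance between the images of distinct edges $(a,b)$ and $(a',b')$ is
\begin{equation}\label{eq:dist}
\left|w_a-w_{a'}+u_ax_b-u_{a'}x_{b'}\right|^2.
\end{equation}
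This is a nonzero real-analytic function of the parameters.

We check when two pairs give the same function. If $a=a'$, then \eqref{eq:dist} equals $(x_b-x_{b'})^2$, which determines $\{b,b'\}$ and does not depend on $a$. If $a\ne a'$, then the $w$-variables appearing in \eqref{eq:dist} determine $\{a,a'\}$. The part that is linear in $w_a-w_{a'}$ then determines the function $u_ax_b-u_{a'}x_{b'}$, and hence $b$ and $b'$.

Choose the parameters outside the zero sets of the functions \eqref{eq:dist} and of their nonzero differences. These finitely many sets have measure zero. The points are then distinct, and two different pairs have the same distance exactly when they have the form $\{(a,b),(a,b')\}$ and $\{(a',b),(a',b')\}$. Such coincidences are in bijection with the 4-cycles of $\Gamma$. Since $\rep(S)$ is at most the number of coincidences within $S$, both assertions follow.
\end{proof}

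\noindent{\bf Theorem \ref{th:four}.}
\emph{Both $\Phi(n,4,5)$ and $\Phi(n,5,9)$ are at most $(3/2+o(1))\,n^{2/3}$.}
\begin{proof}
Put $m=\lceil n^{1/3}\rceil$. Apply Lemma~\ref{le:embed} to any $n$ edges of the complete bipartite graph with $|I|=m^2$ and $|J|=m$. Two distinct 4-cycles have at least six edges in their union. Thus $\rep(S)\le1$ when $|S|\le5$, which gives both local properties.

Consider a $C_4$-free subgraph, with degrees $d_a$ for $a\in I$. Each pair in $J$ has at most one common neighbor, so $\sum_a\binom{d_a}2\le\binom m2$. Since $d\le1+\binom d2$ for every integer $d\ge0$, the subgraph has at most $m^2+\binom m2$ edges.
\end{proof}

For larger $k$ we pass to a random graph and remove its small dense subgraphs.

\begin{lemma}\label{le:plane}
Fix $k$ and $1/3<\beta<2/5$. For every large $n$ there is a set of $n$ points in $\R^2$ whose rainbow subsets have size $O\left(n^{4/(3+3\beta)}\log^2n\right)$, and in which $\rep(S)\le\beta(k-1)$ whenever $|S|\le k$.
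\end{lemma}
\begin{proof}
Let $N=\lceil(2n)^{1/(1+\beta)}\rceil$ and $p=N^{\beta-1}$. Take a random bipartite graph with $N$ vertices on each side and edge probability $p$. With probability $1-o(1)$, it has $(1+o(1))N^{1+\beta}$ edges. We may view it as a subgraph of $G(2N,p)$. By Theorem~\ref{th:MS}, with probability $1-o(1)$ its $C_4$-free subgraphs have $O(N^{4/3}\log^2N)$ edges.

Call a connected subgraph with $v$ vertices and $1\le e\le k$ edges \emph{dense} if $e-v+1>\beta(e-1)$. This is equivalent to $v-(1-\beta)e<1+\beta$. The expected number of copies of each such graph is $O(N^vp^e)=o(N^{1+\beta})$. By Markov's inequality, with probability $1-o(1)$ we can destroy all dense subgraphs by deleting $o(N^{1+\beta})$ edges. Fix an outcome with these three properties, perform the deletions, and let $\Gamma$ consist of $n$ remaining edges.

The cycle space of a connected graph over $\mathbb F_2$ has dimension $e-v+1$. Summing over components, every set of $e$ edges of $\Gamma$, with $1\le e\le k$, has a cycle space of dimension at most $\beta(e-1)$.

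Let $S$ be a set of at most $k$ edges. We claim that its 4-cycles are linearly independent. Otherwise, take a minimal dependent family of $q$ of them, and note that $q\ge3$. Each edge of its union lies in at least two of these cycles, so the union has at most $2q$ edges. The family has rank $q-1$, so
\begin{equation}\label{eq:circuit}
q-1<\tfrac25(2q-1).
\end{equation}
This gives $q<3$, a contradiction. Hence $S$ has at most $\beta(k-1)$ 4-cycles, and Lemma~\ref{le:embed} completes the proof.
\end{proof}

On the line, additive relations play the role of 4-cycles.

\begin{lemma}\label{le:line}
Fix $k\ge4$ and $5/6<\sigma<1$. For every large $n$ there is a set of $n$ integers whose rainbow subsets have size at most $n^{\sigma+o(1)}$, and in which $\rep(S)\le2\lfloor(k-1)/(3\sigma)\rfloor$ whenever $|S|\le k$.
\end{lemma}
\begin{proof}
Take a uniformly random $2n$-element subset of $\{1,\dots,N\}$, where $N=\lceil(2n)^{3\sigma}\rceil$. Theorem~\ref{th:KLRS} gives the bound on rainbow subsets with probability $1-o(1)$.

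By a \emph{relation} we mean an equation $w+z=x+y$ or $w+z=2x$ in distinct variables. Consider a system of relations of rank $j$ in $v\le k$ variables. It has at most $N^{v-j}$ solutions in $\{1,\dots,N\}^v$. The expected number of its solutions in distinct elements of the random set is thus $O(n^{v-3\sigma j})$. This is $o(n)$ when $3\sigma j>v-1$. So with probability $1-o(1)$, we can destroy all such solutions, for all such systems, by deleting $o(n)$ elements. Keep $n$ of the remaining elements.

Now the relations among any $v$ elements, $2\le v\le k$, have rank at most $(v-1)/(3\sigma)<2(v-1)/5$. In particular, there is no three-term progression. The relations within a set $S$ of at most $k$ elements are linearly independent. Indeed, a minimal dependent family of $q\ge3$ relations would involve each of its elements at least twice. It would then involve at most $2q$ elements, which again gives the impossible inequality \eqref{eq:circuit}.

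Thus $S$ satisfies at most $\lfloor(k-1)/(3\sigma)\rfloor$ relations. Every coincidence between two distances comes from a relation, and each relation accounts for two coincidences.
\end{proof}

For arbitrary colorings, independent random colors suffice.

\begin{lemma}\label{le:colors}
If $0<\sigma<1$ and $3\sigma(r+1)>k-1$, then $F\left(n,k,\binom k2-r\right)=O(n^\sigma\log n)$.
\end{lemma}
\begin{proof}
Color the edges of $K_{2n}$ uniformly and independently with $C=\lceil n^{3\sigma}\rceil$ colors. The expected number of $k$-sets $S$ with $\rep(S)>r$ is $O(n^kC^{-r-1})=o(n)$. So with probability $1-o(1)$, deleting at most $n$ vertices establishes the local property.

Let $a=\lceil n^\sigma\log n\rceil$ and $m=\binom a2$. A given $a$-set is rainbow with probability at most $\exp(-m(m-1)/(2C))=\exp(-\Omega(a\log^3n))$. There are at most $(2n)^a$ such sets, so with probability $1-o(1)$ none is rainbow.
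\end{proof}

\section{Cycles and paths of witnesses}\label{sec:lower}

By Lemma~\ref{le:delete}, lower bounds on rainbow sets follow from upper bounds on the number of witnesses. We first prune the witnesses to a \emph{linear} hypergraph, in which two members share at most one vertex.

\begin{lemma}\label{le:prune}
Consider a coloring of $K_n$ with the $(k,\binom k2-r)$-property, where $2r+4\le k$. Then there are $O(n)$ 3-witnesses. If there are $m\ge1$ 4-witnesses, then some of them form a nonempty linear hypergraph of minimum degree $\Omega(m/n)$. For sets of real numbers, the same conclusions hold whenever $r\le k-4$.
\end{lemma}
\begin{proof}
No pair of vertices lies in more than $2^k$ 4-witnesses. Otherwise we start from that pair and add these witnesses greedily, each bringing at most two new vertices. By Lemma~\ref{le:add}, after $r+1$ steps we have $\rep>r$ on at most $2r+4\le k$ vertices. On the line, $\lfloor(k-2)/2\rfloor$ steps give $\rep\ge k-3>r$ on at most $k$ vertices.

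When $2r+4\le k$, the same argument shows that no vertex lies in more than $2^k$ 3-witnesses. On the line, suppose that $x$ is the midpoint of $q\ge1$ progressions. The endpoints of one of them lie together in at least $q-1$ 4-witnesses, so $q\le2^k+1$. In both settings there are $O(n)$ 3-witnesses.

Each 4-witness shares a pair with at most $6\cdot2^k$ others, so we can greedily choose a linear family of $m'=\Omega(m)$ of them. Repeatedly delete vertices of degree less than $m'/(2n)$, together with their witnesses. At least half of the family survives.
\end{proof}

A tree of 4-witnesses uses three new vertices for each repetition. Every cycle that we close saves one vertex.

\begin{lemma}\label{le:cycles}
Let $r,s,h$ be as in Theorem~\ref{th:rate}. A coloring of $K_n$ with the $(k,\binom k2-r)$-property has $O(n)$ 3-witnesses and $O(n^{1+1/h})$ 4-witnesses.
\end{lemma}
\begin{proof}
We have $r+1=(k-1+s)/3$. The assumption $8\le8s\le k-1$ therefore gives $h\ge1$ and $2r+4\le k$. By Lemma~\ref{le:prune}, it suffices to rule out a linear hypergraph $H$ of 4-witnesses with minimum degree greater than $n^{1/h}+2k^2+1$.

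Suppose that $H$ exists. We start with $S=\{v\}$ for a vertex $v$ of $H$, and add $r+1$ members of $H$ to $S$, one at a time. Each will bring between one and three new vertices, and at least $s$ of them will bring exactly two. In particular, $|S|\le3r+4\le2k$ throughout. At the end, $|S|\le1+3(r+1)-s=k$, while Lemma~\ref{le:add} gives $\rep(S)\ge r+1$. This is the desired contradiction.

We first perform the following round $s$ times. Ignore the members of $H$ that meet $S$ in two or more vertices. By linearity there are at most $2k^2$ of them. Grow a set $U$ from $S$ by breadth-first search, giving the vertices of $S$ depth zero. That is, process the vertices $x$ of depth less than $h$ in order of depth, and insert the unused members through $x$ one at a time. Stop as soon as some unused member $B$ meets $U$ in at least two vertices.

Until the search stops, each insertion at $x$ creates three new vertices, whose depth is one more than that of $x$. If it never stopped, there would be more than $n$ vertices of depth $h$. So it stops. The last inserted member shares at most one vertex with $B$, and hence $|B\cap U|=2$.

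The search paths from $S$ to these two vertices use at most $2h$ members of $H$. Add those members to $S$ in order of depth, and then add $B$. Each of the former brings three new vertices, and $B$ brings two. This ends the round.

The $s$ rounds use at most $s(2h+1)\le r+1$ members. We complete the sequence with members through $v$ that are not yet contained in $S$. These exist by the degree assumption.
\end{proof}

Taking many paths with common roots gives the sharp rate of saving.

\begin{lemma}\label{le:paths}
Fix $0<\gamma'<\gamma<1$. There is a constant $c=c(\gamma,\gamma')$ with the following property for every $k\ge c$. Suppose that $n$ is large and that a coloring of $K_n$ has a nonempty linear hypergraph of 4-witnesses with minimum degree $\Omega(n^\gamma)$. Then some set $S$ of at most $k$ vertices has $\rep(S)\ge(k-c)/(3-\gamma')$. On the line, this bound can be doubled.
\end{lemma}
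\begin{proof}
Choose an integer $j$ with $\gamma'j+1<\gamma j$, and fix a vertex $v_0$ of the hypergraph. Consider labeled paths of witnesses
\[ B_i=\{v_{i-1},a_i,b_i,v_i\},\qquad 1\le i\le j, \]
with all $3j+1$ vertices distinct. By linearity, only $O(1)$ choices are excluded at each step, so there are $\Omega(n^{\gamma j})$ such paths.

Let $T=\{1\le i\le j:\lfloor\gamma'i\rfloor>\lfloor\gamma'(i-1)\rfloor\}$. Then $|T|\le\gamma'j$, and any $m$ consecutive indices include at least $\gamma'm-1$ elements of $T$. The \emph{roots} of a path are $v_0$, $v_j$, and the $a_i$ with $i\in T$. There are at most $n^{\gamma'j+1}$ choices for the roots. Hence some choice is shared by a number of paths that tends to infinity with $n$.

Let $S$ contain these roots, and add one of the paths to $S$. We claim that if this brings $u$ new vertices, then $\rep$ increases by at least $u/(3-\gamma')$. Cut the path at every $v_i$ that lies in $S$. The resulting segments have disjoint sets of new vertices, so we may add them separately. Consider a segment of $m$ witnesses. Its two end vertices lie in $S$, and its $m-1$ inner vertices $v_i$ are new.

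If all its vertices $a_i,b_i$ lie in $S$, then it has exactly $m-1$ new vertices. Adding its first $m-1$ witnesses in order increases $\rep$ by at least $m-1$, by Lemma~\ref{le:add}.

Otherwise, choose $i$ in the segment with $a_i$ or $b_i$ new. Add the witnesses before $B_i$ from left to right, then those after $B_i$ from right to left, and finally $B_i$. Every step brings a new vertex, so $\rep$ increases by at least $m$. Since the roots lie in $S$, the number of new vertices is at most
\[ (m-1)+2m-(\gamma'm-1)=(3-\gamma')m. \]
This proves the claim.

Start with $S$ equal to the set of roots, which has size at most $j+2$. A set of at most $k$ vertices contains only $O(1)$ paths. We can therefore keep adding paths that bring new vertices until $k-3j<|S|\le k$. The claim gives the lemma with $c=4j+2$. On the line, each application of Lemma~\ref{le:add} gives two repetitions.
\end{proof}

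\section{Proofs of the threshold theorems}\label{sec:proofs}

It remains to choose the parameters. We restate the theorems as we reach them.
\vspace{2mm}

\noindent{\bf Theorem \ref{th:linear}.}
\emph{Let $k\ge4$ and $t=\lfloor(k-1)/3\rfloor$.}

\emph{(a) If $\ell>\binom k2-t$, then $F(n,k,\ell)=\Omega(n)$. If $\ell\le\binom k2-t$, then $\Phi(n,k,\ell)=O\left(n^{1-1/(4k)}\right)$.}

\emph{(b) If $\ell>\binom k2-2t$, then $G(n,k,\ell)=\Omega(n)$. If $\ell\le\binom k2-2t$, then $G(n,k,\ell)=O\left(n^{1-1/(2k)}\right)$.}
\begin{proof}
(a) Let $\ell>\binom k2-t$. If a vertex lay in more than $2^k$ witnesses, then greedily adding $t$ of them would give $\rep\ge t$ on at most $3t+1\le k$ vertices. This violates the local property. So there are $O(n)$ witnesses, and Lemma~\ref{le:delete} applies with $\gamma=0$.

For the upper bound, the cases $k=4,5$ follow from Theorem~\ref{th:four}. When $k\ge6$, the number $\beta_0=k/(3k-3)$ lies in $(1/3,2/5]$ and satisfies
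\[ \frac4{3+3\beta_0}=1-\frac1{4k-3}<1-\frac1{4k}. \]
Apply Lemma~\ref{le:plane} with $\beta$ slightly smaller than $\beta_0$. Every $k$-set has $\rep<k/3\le t+1$, and hence $\rep\le t$.

(b) Let $\ell>\binom k2-2t$. The same greedy argument, now with two repetitions per step, shows that every number lies in at most $2^k$ 4-witnesses. As in Lemma~\ref{le:prune}, every number is then the midpoint of at most $2^k+1$ progressions. Lemma~\ref{le:delete} again applies with $\gamma=0$.

For the upper bound, use Lemma~\ref{le:line} with $\sigma=1-3/(5k)$. We have $5/6<\sigma<1-1/(2k)$ and $(k-1)/(3\sigma)<k/3\le t+1$. So every $k$-set has $\rep\le2t$.
\end{proof}

\noindent{\bf Theorem \ref{th:rate}.}
\emph{Let $r$ be an integer such that $s=3r+4-k$ satisfies $1\le s\le(k-1)/8$, and put $h=\lfloor(r+1-s)/(2s)\rfloor$. For $\ell=\binom k2-r$,}
\[ F(n,k,\ell)=\Omega\left(n^{1-\frac1{3h}}\right)\qquad\text{and}\qquad \Phi(n,k,\ell)\le n^{1-\frac{s}{3k+3r}+o(1)}. \]
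\begin{proof}
The lower bound follows from Lemmas~\ref{le:cycles} and~\ref{le:delete}. For the upper bound, put $\beta_0=(r+1)/(k-1)$, which lies in $(1/3,3/8]$. For every $1/3<\beta<\beta_0$, the set in Lemma~\ref{le:plane} has the $(k,\ell)$-property. Let $\beta$ approach $\beta_0$, and note that
\[ \frac4{3+3\beta_0}=\frac{4(k-1)}{3(k+r)}=1-\frac{s}{3k+3r}.\qedhere \]
\end{proof}

\noindent{\bf Theorem \ref{th:alpha}.}
\emph{Fix $\alpha$ and $\eps>0$, let $k$ be sufficiently large, and write $\ell=\binom k2-r$.}

\emph{(a) Let $2/3<\alpha<1$. Then $F(n,k,\ell)$ is $\Omega(n^\alpha)$ if $r\le(1-\eps)\frac{k}{3\alpha}$, and is $o(n^\alpha)$ if $r\ge\frac{k}{3\alpha}$.}

\emph{(b) Let $5/6<\alpha<1$. Then $G(n,k,\ell)$ is $\Omega(n^\alpha)$ if $r\le(1-\eps)\frac{2k}{3\alpha}$, and is $o(n^\alpha)$ if $r\ge\frac{2k}{3\alpha}$.}
\begin{proof}
For the upper bounds, choose $\sigma$ with $\alpha(k-1)/k<\sigma<\alpha$, also taking $\sigma>5/6$ in part (b). Then apply Lemma~\ref{le:colors} for (a) and Lemma~\ref{le:line} for (b).

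For the lower bounds, put $\gamma=3-3\alpha\in(0,1)$. Choose $0<\gamma'<\gamma$ with $1/(3-\gamma')>(1-\eps)/(3\alpha)$. For large $k$, Lemma~\ref{le:prune} applies in both settings, so there are $O(n)$ 3-witnesses.

Suppose that $n$ is large and there are more than $n^{1+\gamma}$ 4-witnesses. Lemmas~\ref{le:prune} and~\ref{le:paths} then give a set of at most $k$ vertices with $\rep\ge(k-c)/(3-\gamma')$, or twice this on the line. For large $k$ this exceeds $r$, which is impossible. So there are at most $n^{1+\gamma}$ 4-witnesses, and Lemma~\ref{le:delete} gives a rainbow set of size $\Omega(n^{1-\gamma/3})=\Omega(n^\alpha)$.
\end{proof}

\end{document}
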